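# Automatic continued fractions are transcendental or quadratic: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Bugeaud's transcendence criteria for stammering and for quasi-palindromic continued fractions. Both follow from one inequality for matrices in $\mathrm{GL}_2(\mathbf Z)$, which is obtained from a single application of the Schmidt Subspace Theorem, with no study of the exceptional subspaces. In particular, we recover the fact that the partial quotients of an algebraic number of degree at least three do not form an automatic sequence.

## 1. Introduction and results

It is not known whether a real algebraic number of degree at least three can have bounded partial quotients. One can show, however, that its continued fraction avoids certain repetitive or symmetric patterns. After work of Allouche, Davison, Queffélec and Zamboni [5] and of Adamczewski, Bugeaud and Davison [1, 2, 3, 4], Bugeaud [6] obtained a general criterion of this kind. The purpose of this note is to give a much shorter proof of it. Theorems 1.1 to 1.4 below are his, and they are numbered as in [6].

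Let $\mathbf a=a_1a_2\ldots$ be an infinite word whose letters are positive integers. Throughout, we put
$$\alpha=[0;a_1,a_2,\ldots]$$
and write $p_\ell/q_\ell$ for the convergents to $\alpha$. The complexity $p(n,\mathbf a)$ counts the different words of the form $a_{\ell+1}\ldots a_{\ell+n}$ with $\ell\ge0$.

**Theorem 1.1.** *If $\alpha$ is algebraic and $\mathbf a$ is not ultimately periodic, then $p(n,\mathbf a)/n$ tends to infinity with $n$.*

By a theorem of Cobham [7], a word generated by a finite automaton has complexity $O(n)$. The next statement is therefore a consequence of Theorem 1.1.

**Theorem 1.2.** *If $\mathbf a$ is generated by a finite automaton, then $\alpha$ is quadratic or transcendental.*

We write $|U|$ for the length of a finite word $U$, and $\overline U$ for $U$ read backwards. Condition $(*)$ of [6] requires that $\mathbf a$ is not ultimately periodic and that there are finite words $U_n,V_n,W_n$ $(n\ge1)$, with $V_n$ and $W_n$ possibly empty, for which:

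(i) for each $n$, the word $\mathbf a$ begins with $W_nU_nV_nU_n$ or with $W_nU_nV_n\overline{U_n}$;

(ii) the ratios $|V_n|/|U_n|$ and $|W_n|/|U_n|$ are bounded;

(iii) $|U_n|$ tends to infinity.

The main theorem of [6] is the following criterion. The two alternatives in (i) are called *stammering* and *quasi-palindromic*.

**Theorem 1.3.** *If $\mathbf a$ satisfies Condition $(*)$ and $(q_\ell^{1/\ell})_{\ell\ge1}$ is bounded, then $\alpha$ is transcendental.*

It has an application to quasi-periodic expansions.

**Theorem 1.4.** *Let $\mathbf a=WB_0^{\lambda_0}B_1^{\lambda_1}\ldots$, where $W$ is a finite word, the $B_k$ are non-empty finite words, and the $\lambda_k$ are positive integers with $\liminf\lambda_{k+1}/\lambda_k>1$. If $\mathbf a$ is not ultimately periodic and $(q_\ell^{1/\ell})_{\ell\ge1}$ is bounded, then $\alpha$ is transcendental.*

We derive these results from one inequality. Let $r,s,u$ be integers with $0\le r<s$ and $u\ge1$, and put $U=a_{r+1}\ldots a_{r+u}$. We call $(r,s,u)$ a *return* of $\mathbf a$ if one of the following holds:

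(R) $\ a_{s+1}\ldots a_{s+u}=U$;

(M) $\ a_{s+1}\ldots a_{s+u}=\overline U$ and $r+u\le s$.

In (R), the two occurrences of $U$ may overlap.

**Theorem 1.5.** *Let $\alpha$ be algebraic of degree at least three, and let $\varepsilon>0$. There is a constant $C=C(\alpha,\varepsilon)$ such that every return $(r,s,u)$ of $\mathbf a$ satisfies*
$$q_{s+u}\le C\,q_s^{1+\varepsilon}.$$

This has the shape of Roth's theorem, which asserts that $q_{s+1}\le Cq_s^{1+\varepsilon}$. It needs no assumption on the growth of $q_\ell$.

Let us compare our proof with the earlier ones. For the stammering case, [6] applies the Subspace Theorem four times. It distinguishes whether $|W_n|$ is bounded, normalizes the words $W_n$, and examines the equation of each exceptional subspace by a limiting argument. The quasi-palindromic case has a separate proof, which uses further applications of the Subspace Theorem and refers to [3] for its conclusion.

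Stephan [13, 14] has made the stammering argument quantitative for bounded partial quotients. He keeps Bugeaud's analysis of the exceptional hyperplanes, and he treats subspaces of dimension two by applying Liouville's inequality to the determinant on the left of our identity (3.2). Maucourant and Simon [11] have proved an analogue of the stammering criterion for cocompact arithmetic Fuchsian groups. They simplify the computations of [6] by viewing its integer points as group elements and its linear forms as matrix entries. The theorems of [11, 13, 14] do not cover mirror images, nor repetitions in an unbounded sequence of partial quotients.

Our linear forms and, up to sign and transposition, our integer points are those of [6]. As in [11], we handle them as matrices. Restricting to a subspace and selecting forms that remain independent on it is a standard device; see [8, 9]. What we add is the observation that the two *small* forms remain independent on every subspace containing infinitely many unimodular matrices, and that either of the two other forms can be dropped at no cost. All subspaces, of all dimensions, are then treated at once, for both kinds of pattern, and their equations are never written down. Apart from the Subspace Theorem, the proof of Theorem 1.3 uses only textbook facts on continued fractions.

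## 2. Auxiliary results

For a vector or a matrix, $\|\cdot\|$ is the largest absolute value of an entry, and ${}^{\mathsf T}$ denotes transposition. Let $I$ be the $2\times2$ identity matrix and put
$$J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$
Every $2\times 2$ matrix $A$ satisfies
$$AJA^{\mathsf T}=A^{\mathsf T}JA=(\det A)\,J.\tag{2.1}$$

To a word $U=b_1\ldots b_k$ we attach the matrix
$$M(U)=\begin{pmatrix}b_1&1\\1&0\end{pmatrix}\cdots\begin{pmatrix}b_k&1\\1&0\end{pmatrix}\in \mathrm{GL}_2(\mathbf Z).$$
The factors are symmetric, so $M(\overline U)=M(U)^{\mathsf T}$.

The following facts are classical; see [10, Chapter X]. With $p_{-1}=q_0=1$ and $p_0=q_{-1}=0$, the recurrence for the convergents reads
$$M_\ell:=M(a_1\ldots a_\ell)=\begin{pmatrix}q_\ell&q_{\ell-1}\\p_\ell&p_{\ell-1}\end{pmatrix},\qquad \ell\ge0.$$
The convergents are pairwise distinct, the sequence $(q_\ell)$ is non-decreasing, and $q_{\ell+2}\ge2q_\ell$. Hence
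$$q_{s+u}\ge2^{(u-1)/2}q_s,\qquad s\ge 0,\ u\ge1.\tag{2.2}$$
Moreover, $|q_\ell\alpha-p_\ell|\le1/q_{\ell+1}$ for $\ell\ge-1$. In terms of the row vectors
$$\xi=(\alpha,-1),\qquad e=(1,0),$$
we thus have
$$\|\xi M_\ell\|\le q_\ell^{-1},\qquad \|eM_\ell\|=\|M_\ell\|=q_\ell,\qquad \ell\ge0.\tag{2.3}$$
Finally, $\alpha$ is irrational, and it is quadratic exactly when $\mathbf a$ is ultimately periodic.

We use the Subspace Theorem in its original form [12].

**Theorem 2.1 (W. M. Schmidt).** *Let $F_1,\ldots,F_m$ be linearly independent linear forms in $m\ge2$ variables with real algebraic coefficients, and let $\varepsilon>0$. Then finitely many proper subspaces of $\mathbf Q^m$ contain all the non-zero $\mathbf x\in\mathbf Z^m$ with*
$$|F_1(\mathbf x)\cdots F_m(\mathbf x)|\le\|\mathbf x\|^{-\varepsilon}.$$

## 3. An inequality for unimodular matrices

We identify $\mathbf Q^4$ with the space of rational matrices $X=\begin{pmatrix}x_1&x_2\\x_3&x_4\end{pmatrix}$. The four forms
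$$\begin{aligned}
L_1(X)&=\xi X\xi^{\mathsf T}=\alpha^2x_1-\alpha(x_2+x_3)+x_4,\\
L_2(X)&=eX\xi^{\mathsf T}=\alpha x_1-x_2,\\
L_3(X)&=\xi Xe^{\mathsf T}=\alpha x_1-x_3,\\
L_4(X)&=eXe^{\mathsf T}=x_1
\end{aligned}$$
are linearly independent. Put
$$\Pi(X)=|L_1(X)|\cdot|L_2(X)|\cdot\max\{1,|L_3(X)|\}\cdot\max\{1,|L_4(X)|\}.$$

**Theorem 3.1.** *Let $\alpha$ be algebraic of degree at least three, and let $\varepsilon>0$. There is $c=c(\alpha,\varepsilon)>0$ such that*
$$\Pi(X)\ge c\,\|X\|^{-\varepsilon}$$
*for every $X$ in $\mathrm{GL}_2(\mathbf Z)$ other than $\pm J$.*

*Proof.* The numbers $1,\alpha,\alpha^2$ are linearly independent over $\mathbf Q$. Hence, for $X\in\mathrm{GL}_2(\mathbf Z)$, we have $L_2(X)\ne0$ and
$$L_1(X)=0\iff X=\pm J.\tag{3.1}$$
Thus $\Pi(X)>0$ for $X\ne\pm J$, and it suffices to show that the set
$$\mathcal S=\{X\in\mathrm{GL}_2(\mathbf Z):\ \Pi(X)\le\|X\|^{-\varepsilon}\}$$
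is finite. Suppose that it is infinite. Among the subspaces of $\mathbf Q^4$ containing infinitely many elements of $\mathcal S$, choose one, $E$, of least dimension $m$.

We first check that the restrictions of $L_1$ and $L_2$ to $E$ are linearly independent over $\mathbf R$. Take $X,Y$ in $\mathcal S\cap E$ with $Y\ne\pm X$. Since $J=\xi^{\mathsf T}e-e^{\mathsf T}\xi$, we have
$$L_1(X)L_2(Y)-L_2(X)L_1(Y)=\xi X^{\mathsf T}JY\xi^{\mathsf T}=L_1(X^{\mathsf T}JY).\tag{3.2}$$
If this number were zero, then (3.1) and (2.1) would give $X^{\mathsf T}JY=\pm X^{\mathsf T}JX$, that is, $Y=\pm X$. So the two restrictions are independent. In particular, $m\ge2$.

The restrictions of $L_1,\ldots,L_4$ span the $m$-dimensional space of real linear forms on $E$. We can therefore complete $L_1,L_2$ to a basis $(L_i)_{i\in\mathcal I}$ of that space, where $\{1,2\}\subset\mathcal I\subset\{1,2,3,4\}$. Whichever set $\mathcal I$ occurs, the definition of $\Pi$ gives
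$$\prod_{i\in\mathcal I}|L_i(X)|\le\Pi(X)\le\|X\|^{-\varepsilon},\qquad X\in\mathcal S\cap E.$$

Choose $m$ of the four entries which form a system of coordinates on $E$. In these coordinates the $L_i$ have real algebraic coefficients, and each $X\in\mathcal S\cap E$ is a non-zero integer vector of norm at most $\|X\|$. By Theorem 2.1, finitely many proper subspaces of $E$ cover $\mathcal S\cap E$. One of them contains infinitely many elements of $\mathcal S$, which contradicts the minimality of $m$. $\square$

## 4. Transcendence criterion for stammering and quasi-palindromic continued fractions

Each return gives a unimodular matrix with two factorizations. We estimate three of the linear forms with one factorization and the remaining form with the other.

*Proof of Theorem 1.5.* Let $K$ be one of $I,J,-J$. Then $|xKy^{\mathsf T}|\le2\|x\|\,\|y\|$ for all row vectors $x,y$. By (2.3), a matrix $X=M_iKM_j^{\mathsf T}$ with $i,j\ge0$ therefore satisfies
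$$|L_1(X)|\le\frac2{q_iq_j},\quad |L_2(X)|\le\frac{2q_i}{q_j},\quad |L_3(X)|\le\frac{2q_j}{q_i},\quad |L_4(X)|\le\|X\|\le2q_iq_j.\tag{4.1}$$

Let $(r,s,u)$ be a return and put $A=M(a_{r+1}\ldots a_{r+u})$, so that $M_{r+u}=M_rA$.

In case (R) we have $M_{s+u}=M_sA$. In view of (2.1), we may set
$$X=M_rJM_s^{\mathsf T}=\pm M_{r+u}JM_{s+u}^{\mathsf T}.$$
Here $X\ne\pm J$, because $M_sJM_s^{\mathsf T}=\pm J$ and $M_r\ne\pm M_s$.

In case (M) we have $M_{s+u}=M_sA^{\mathsf T}$, and we set
$$X=M_{r+u}M_s^{\mathsf T}=M_rM_{s+u}^{\mathsf T}.$$
Here $X\ne\pm J$, because $X$ has no negative entry.

We apply (4.1) to the second factorization of $X$ for $L_1$ in case (R) and for $L_2$ in case (M). For all the other estimates we use the first factorization. This gives the upper bounds
$$\begin{array}{c|cccc}
 & |L_1(X)| & |L_2(X)| & |L_3(X)| & |L_4(X)|\text{ and }\|X\|\\ \hline
\text{(R)} & 2/(q_{r+u}q_{s+u}) & 2q_r/q_s & 2q_s/q_r & 2q_rq_s\\
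\text{(M)} & 2/(q_{r+u}q_s) & 2q_r/q_{s+u} & 2q_s/q_{r+u} & 2q_{r+u}q_s
\end{array}$$
Recall that $r<s$, and that $r+u\le s$ in case (M). The bounds in the last two columns are thus at least $1$, so they also bound the two maxima in $\Pi(X)$. In both cases we obtain
$$\Pi(X)\le16\,\frac{q_r\,q_s}{q_{r+u}\,q_{s+u}}\le16\,\frac{q_s}{q_{s+u}}\qquad\text{and}\qquad\|X\|\le2q_s^2.$$
Since $X$ lies in $\mathrm{GL}_2(\mathbf Z)$, Theorem 3.1 with $\varepsilon/2$ in place of $\varepsilon$ yields
$$c\,(2q_s^2)^{-\varepsilon/2}\le16\,q_s/q_{s+u}.$$
This is the required inequality, with $C=2^{4+\varepsilon/2}/c$. $\square$

**Corollary 4.1.** *Assume that $\mathbf a$ is not ultimately periodic and that $(q_\ell^{1/\ell})_{\ell\ge1}$ is bounded. If, for some $\kappa>0$, there are returns $(r,s,u)$ with $s\le\kappa u$ and $u$ arbitrarily large, then $\alpha$ is transcendental.*

*Proof.* Otherwise $\alpha$ is algebraic of degree at least three. Take $Q>1$ with $q_\ell\le Q^\ell$ for all $\ell$, and then $\varepsilon>0$ with $Q^{\varepsilon\kappa}<\sqrt2$. By (2.2) and Theorem 1.5, the given returns satisfy
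$$2^{(u-1)/2}\le q_{s+u}/q_s\le Cq_s^{\varepsilon}\le C\,(Q^{\varepsilon\kappa})^u.$$
This is false for large $u$. $\square$

*Proof of Theorem 1.3.* By (i), the triple $(r,s,u)=(|W_n|,\,|W_nU_nV_n|,\,|U_n|)$ is a return. By (ii) the ratio $s/u$ is bounded, and by (iii) $u$ tends to infinity. Corollary 4.1 applies. $\square$

## 5. Proofs of Theorems 1.1 and 1.4

Since overlaps are allowed in (R), both deductions are direct.

*Proof of Theorem 1.1.* Suppose that, for some integer $\kappa$, we have $p(n,\mathbf a)\le\kappa n$ for infinitely many $n$. Then $\mathbf a$ has only finitely many distinct letters, and $q_\ell\le(1+\max_i a_i)^\ell$. For each such $n$, two of the $\kappa n+1$ words $a_{\ell+1}\ldots a_{\ell+n}$ with $0\le\ell\le\kappa n$ coincide. This gives a return $(r,s,n)$ with $s\le\kappa n$. By Corollary 4.1, $\alpha$ is transcendental, contrary to the hypothesis. $\square$

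*Proof of Theorem 1.4.* The assumption on $(\lambda_k)$ implies that $\lambda_k\to\infty$ and $\lambda_0+\cdots+\lambda_{k-1}=O(\lambda_k)$. There is a constant $D$ such that $\max_{h\le k}|B_h|\le D|B_k|$ for infinitely many $k$: take $D=\sup_k|B_k|$ if this is finite, and $D=1$ otherwise. For large $k$ with this property, put
$$r=|WB_0^{\lambda_0}\ldots B_{k-1}^{\lambda_{k-1}}|,\qquad s=r+|B_k|,\qquad u=(\lambda_k-1)|B_k|.$$
This triple satisfies (R), with $s=O(\lambda_k|B_k|)=O(u)$ and $u\to\infty$. Corollary 4.1 applies. $\square$

## 6. Concluding remarks

The boundedness of $q_\ell^{1/\ell}$ serves only to pass from lengths of words to sizes of denominators. Let $q(U)$ be the upper left entry of $M(U)$, so that $q(\overline U)=q(U)$. For a return with word $U$ we have $q_{s+u}\ge q_s\,q(U)$, and Theorem 1.5 gives $q(U)\le Cq_s^\varepsilon$. Hence Theorem 1.3 remains true when (ii) and the growth assumption are together replaced by
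$$\limsup_{n\to\infty}\frac{\log q(U_n)}{\log q(W_nU_nV_n)}>0.$$
When $V_n$ and $W_n$ are empty, this holds trivially, and we recover the criteria of [4] and [3] for expansions beginning with arbitrarily long words $UU$ or $U\overline U$.

Because they come from the Subspace Theorem, the constants in Theorems 1.5 and 3.1 are ineffective. Our argument does not give the quantitative complexity bounds of [13, 14].
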